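# Modulated pulses on a line and a disk bifurcating from a finite wavenumber Hopf instability with nonzero group speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small-amplitude localized states near a finite wavenumber Hopf (wave) instability are constructed for general reaction-diffusion systems, without taking the group speed to zero. On the line, exponentially localized pulses that are time-periodic in a comoving frame are proved to bifurcate directly from the homogeneous state. On large disks, the same instability is proved to create wall-attached spots that are localized both radially and azimuthally and that oscillate as they travel. Both families have the space-time symmetry of jumping oscillons, and their profiles, speeds and frequencies are found explicitly at leading order. The construction rests on a proof that the chirped pulse of the complex Ginzburg-Landau equation is nondegenerate for every chirp. A complementary inequality shows that subcritical localized standing waves cannot bifurcate in this way. In the Purwins model both families lie on the supercritical side, although the periodic traveling waves are subcritical.

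## 1. Introduction

Dissipative media support localized structures that rest, travel or oscillate. *Jumping oscillons* (JOs) combine the last two behaviors: after each period they reappear at a shifted location. They were found in simulations [3] of the Purwins system [2] and later traced numerically to Hopf bifurcations of finite-amplitude traveling pulses [4]. For the parameters of [1], this system is

$$
\begin{aligned}
\partial_tu&=k_1+2u-u^3-10v-2w+2\nabla^2u,\\
50\,\partial_tv&=u-v+25\nabla^2v,\qquad \tfrac12\partial_tw=u-w+D_w\nabla^2w .
\end{aligned}\tag{1.1}
$$

Knobloch, Modai, Uecker and Yochelis [1] computed localized standing waves (LSWs), traveling pulses and JOs of (1.1) in one dimension (1D), and wall-attached counterparts on disks. They associate these states with a subcritical wave instability. Their analytical support consists of coupled Ginzburg-Landau equations in 1D which, as they emphasize, are not asymptotic at fixed nonzero group speed (see also [5]). The normal forms in [6] apply to general systems but describe spatially periodic waves. These works leave open which localized solutions of the reaction-diffusion system the instability itself creates.

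A natural candidate for the envelope is the explicit chirped pulse of Hocking and Stewartson [7] and Pereira and Stenflo [8]; see also [9]. Afendikov and Mielke [10] studied its persistence, and the associated multipulses, in reversible problems where even perturbations suffice. A comoving frame destroys reversibility, so both speed and frequency must be adjusted, and two transversality conditions are needed. The corresponding multiplicity of the zero eigenvalue has been computed numerically for particular coefficients [11, 12]. Other rigorous constructions of time-periodic structures start from an assumed large-amplitude pulse or front [13, 14].

A disk adds a further difficulty, since wall and bulk modes lose stability at nearly the same parameter value [1, 15]. We show that a nonzero group speed separates their *frequencies*, and that this isolates the wall modes. Reduction to one family of whispering-gallery modes is familiar, at a formal level, in microresonator optics [16]. We also borrow the Fourier multiplier approach of [17] and the mode filters of [18]. To our knowledge, the three theorems below and the proof of both transversality conditions for all chirps are new.

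The material is arranged as follows.

- **Section 2** establishes transversality and gives the results on the line: existence of modulated pulses (MPs), and an obstruction to small LSWs.
- **Section 3** treats wall-attached MPs on disks.
- **Section 4** applies the results to (1.1) and states their limits.
- **Three appendices** contain the existence proofs, the proof of the obstruction, and the coefficients for (1.1).

## 2. Spatially localized solutions in 1D

Consider

$$
\partial_tU=D\nabla^2U+F(U;\mu),\qquad U\in\mathbb R^N,\tag{2.1}
$$

where $D$ is diagonal and positive, $F$ is real analytic near the origin, and $F(0;\mu)=0$. Write

$$
F=J_\mu U+\mathcal N(U),\qquad \mathcal N(U)=F_2(U,U)+F_3(U,U,U)+O(|\mu||U|^2+|U|^4),
$$

with $F_2,F_3$ symmetric multilinear forms. Put $M_\mu(k)=J_\mu-k^2D$. We assume a wave instability at $\mu=0$:

**(H1)** For $k\ge0$, all eigenvalues of $M_0(k)$ have negative real part, except for a simple pair $\pm i\omega$, $\omega>0$, at $k=q>0$. The eigenvalue $i\omega$ continues as

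$$
\sigma(k,\mu)=i\omega+is(k-q)-\beta(k-q)^2+\alpha\mu+O(|k-q|^3+|\mu||k-q|+\mu^2),\tag{2.2}
$$

with real group speed $s$, $\operatorname{Re}\beta>0$ and $\operatorname{Re}\alpha>0$.

Let $\mathbf e,\mathbf e^*$ be right and left eigenvectors of $M_0(q)$ for $i\omega$, with $\mathbf e^*\mathbf e=1$. The cubic coefficient for traveling waves is

$$
\begin{gathered}
\gamma=\mathbf e^*\left[3F_3(\mathbf e,\mathbf e,\bar{\mathbf e})+2F_2(\mathbf e,\mathbf e_0)+2F_2(\bar{\mathbf e},\mathbf e_2)\right],\\
\mathbf e_0=-2M_0(0)^{-1}F_2(\mathbf e,\bar{\mathbf e}),\qquad \mathbf e_2=(2i\omega-M_0(2q))^{-1}F_2(\mathbf e,\mathbf e).
\end{gathered}\tag{2.3}
$$

For $p=1+i\Theta$, the argument of $p(p+1)$ increases from $-\pi$ to $\pi$ as $\Theta$ runs through $\mathbb R$. Hence, if $\gamma/\beta\notin(-\infty,0]$, there are unique $a>0$ and $\Theta,\lambda,\nu_*\in\mathbb R$ with

$$
a^2\gamma=\beta p(p+1),\qquad i\nu_*-\alpha\lambda=\beta p^2.\tag{2.4}
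$$

**(H2)** $\gamma/\beta\notin(-\infty,0]$, $\ \lambda=-\operatorname{Re}(\beta p^2)/\operatorname{Re}\alpha\ne0$, and $\omega\neq sq$.

The first condition holds automatically in the subcritical case $\operatorname{Re}\gamma>0$. Resonances in the comoving frame are governed by

$$
\Gamma=\frac{2sq}{\omega-sq}.
$$

### 2.1. Nondegeneracy of the chirped pulse

The function $Y(X)=\operatorname{sech}^pX$ solves $Y''-p^2Y+p(p+1)|Y|^2Y=0$. The linearization at $Y$ is the real-linear operator

$$
\mathcal LB=B''-p^2B+p(p+1)\left(2|Y|^2B+Y^2\bar B\right),\qquad \mathcal L:H^2(\mathbb R)\to L^2(\mathbb R).
$$

**Proposition 2.1.** *For every $\Theta\in\mathbb R$, $\ker\mathcal L=\operatorname{span}_{\mathbb R}\{iY,Y'\}$. For $z_0,z_1\in\mathbb C$, the function $z_0Y+z_1Y'$ is in the range of $\mathcal L$ if and only if $z_0\in p^2\mathbb R$ and $z_1\in i\mathbb R$.*

*Proof.* The operator preserves parity and is a compact perturbation of the invertible operator $\partial_X^2-p^2$. It therefore has index zero on even and on odd functions. Its kernel contains $iY$ and $Y'$, so both cokernels are nontrivial.

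Suppose that the functional $f\mapsto\operatorname{Re}\int\eta f$, $\eta\in L^2$, annihilates the range. The adjoint equation gives $\eta\in H^2$, so $\phi=Y\eta$ and $\phi'$ are $O(e^{-|X|})$. With $S=\operatorname{sech}^2X$ and $T=\tanh X$,

$$
\mathcal L(Yf)=Y\left[f''-2pTf'+2p(p+1)S\operatorname{Re}f\right].
$$

The adjoint equation thus takes the form

$$
g=\phi'+2pT\phi,\qquad g'=-2S\operatorname{Re}[p(p+1)\phi].\tag{2.5}
$$

Since $g'$ is real and $g$ decays, *$g$ is real*. We now take moments, using

$$
(S^n)'=-2nTS^n,\qquad (TS^n)'=(2n+1)S^{n+1}-2nS^n .
$$

*Even $\phi$.* Set $\Phi_n=\int\phi S^n$ and $H_n=\int gTS^n\in\mathbb R$. Equations (2.5) give

$$
H_n=2(n+p)\Phi_n-(2n+1+2p)\Phi_{n+1},\qquad nH_n=-\operatorname{Re}[p(p+1)\Phi_{n+1}].
$$

If $\Phi_n=0$ for an integer $n\ge0$, then

$$
0=\left[n-\operatorname{Re}\frac{p(p+1)}{2n+1+2p}\right]H_n
=(2n-1)\frac{(n+2)(2n+3)+3\Theta^2}{(2n+3)^2+4\Theta^2}\,H_n ,
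$$

so $H_n=\Phi_{n+1}=0$. Hence $\Phi_0=0$ forces all moments to vanish. As $S$ is injective on $[0,\infty)$, the Weierstrass approximation theorem then gives $\phi=0$.

Scaling gives $\mathcal L(Y+XY')=2p^2Y$, so $\operatorname{Re}(p^2\Phi_0)=0$. The even cokernel therefore injects into a real line and is one-dimensional. Its generator takes the value $\operatorname{Re}(z_0\Phi_0)$ on $z_0Y$, which vanishes exactly when $z_0\in p^2\mathbb R$.

*Odd $\phi$.* Set $G_n=\int gS^n\in\mathbb R$, now for all *real* $n\ge0$. The first equation of (2.5) gives

$$
G_n=2(n+p)\int\phi TS^n .
$$

Testing the second against $TS^n$ gives

$$
2nG_n=\left[2n+1-\operatorname{Re}\frac{p(p+1)}{n+1+p}\right]G_{n+1}
=n\,\frac{(n+2)(2n+5)+3\Theta^2}{(n+2)^2+\Theta^2}\,G_{n+1}.
$$

Cancel the factor $n$ for $n>0$. The resulting identity extends to $n=0$ by dominated convergence. Thus $G_0=0$ forces $G_n=0$ for all integers $n\ge0$, and so the even function $g$ vanishes. Then $\phi$ is a multiple of $\operatorname{sech}^{2p}X$ and, being odd, is zero.

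The odd cokernel is therefore one-dimensional, with $G_0\neq0$ for its generator. On $z_1Y'$ this generator takes the value

$$
-\operatorname{Re}\Big(z_1p\int\phi T\Big)=-\tfrac12G_0\operatorname{Re}z_1 .
$$

Both cokernels have dimension one, and hence so do both kernels. ∎

### 2.2. Modulated pulses (MPs)

By an MP we mean a localized solution $U=V(\xi,\tau)$, with $\xi=x+ct$, $c\ne0$ and $\tau=\Omega t$, where $V$ is $2\pi$-periodic and nonconstant in $\tau$. Like a JO, it repeats after each period with a spatial shift.

**Theorem 2.2.** *Assume (H1), (H2) and $\Gamma\notin\mathbb Z$. For every sufficiently small $\delta>0$, system (2.1) on the line with $\mu=\lambda\delta^2$ has an exponentially localized MP*

$$
U=\delta\left[a\operatorname{sech}^p(\delta\xi)\,e^{i(q\xi+\tau)}\mathbf e+c.c.\right]+o(\delta),
$$

$$
c=s+o(\delta),\qquad \Omega+cq=\omega+\nu_*\delta^2+o(\delta^2).
$$

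*The error in $U$ is uniform in $(x,t)$, and its $L^2(\mathbb R)$ norm is $o(\delta^{1/2})$ uniformly in $t$.*

The proof is in Appendix A. Reflection yields an MP moving in the opposite direction. All hypotheses concern only the linear spectrum and the cubic coefficient.

### 2.3. Localized standing waves (LSWs)

The next result shows that drift near the group speed is necessary. It makes no assumption on the time dependence. Define the mass in a moving frame by

$$
\mathcal M_c(U)=\int_{\mathbb R}\sup_{t\in\mathbb R}|U(\xi-ct,t)|^2\,d\xi .
$$

**Theorem 2.3.** *Assume (H1). There are $\mu_0,\epsilon_0,C>0$ with the following property. If $-\mu_0<\mu<0$ and $U\not\equiv0$ solves (2.1) for all $(x,t)\in\mathbb R^2$ with $\sup|U|\le\epsilon_0$, then*

$$
\mathcal M_c(U)\ge C^{-1}\min\{|c-s|,|c+s|\}\qquad\text{for every }c\in\mathbb R .
$$

The proof is in Appendix B. An LSW of amplitude $O(\delta)$ and width $O(\delta^{-1})$, the scaling used in [1], has $\mathcal M_0=O(\delta)$. Below onset it can therefore exist only if $\delta\gtrsim|s|$. The restriction on $\delta$ noted in [1] is thus a property of the reaction-diffusion system itself: for $s\ne0$, no family of such LSWs on the line reaches onset.

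## 3. Wall-attached modulated spots on a disk

We now pose (2.1) on the disk $r<R$ with Neumann boundary conditions. Let $j'_{m,n}$ be the $n$th positive zero of the derivative of the Bessel function $J_m$. For $m\geq1$ the Laplacian has the eigenfunctions $J_m(kr)e^{im\varphi}$, with total wavenumber $k=j'_{m,n}/R$ and wavenumber $\kappa=m/R$ along the wall. We call those with $n=1$ *wall modes* and those with $n\ge2$ *bulk modes*.

Let $a_n'<0$ be the $n$th zero of $\mathrm{Ai}'$, and put $b_n=-2^{-1/3}a_n'$, so that $0<b_1<b_2$. We use two classical expansions as $m\to\infty$ [19, §§10.19, 10.21], the first for fixed $n$ and the second uniformly for bounded $z$:

$$
j'_{m,n}=m+b_nm^{1/3}+\tilde b_nm^{-1/3}+O(m^{-1}),\tag{3.1}
$$

$$
J_m(m+zm^{1/3})=(2/m)^{1/3}\mathrm{Ai}(-2^{1/3}z)+O(m^{-1}).\tag{3.2}
$$

The values of the constants $\tilde b_n$ are not needed. Choose $m_0$ to minimize $|j'_{m,1}-qR|$, and put

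$$
h=R^{1/3},\qquad k_0=j'_{m_0,1}/R=q+O(R^{-1}),\qquad \kappa_0=m_0/R=q+O(h^{-2}).
$$

Let $\psi(y)$ be the positive multiple of $\mathrm{Ai}(a_1'+(2q^2)^{1/3}y)$ with $\int_0^\infty\psi^2=1$. Set $I=\int_0^\infty\psi^4$ and $\Psi(r)=\psi((R-r)/h)$.

**Theorem 3.1.** *Assume (H1), (H2) and $0<|\Gamma|<1$. Whenever*

$$
\varepsilon=\delta R^{1/3}+(\delta R)^{-1}
$$

*is sufficiently small, system (2.1) on the disk with $\mu=\lambda\delta^2$ has a solution $U=V(r,\xi,\tau)$, where $\xi=R\varphi+ct$ and $\tau=\Omega t$, that is $2\pi$-periodic in $\tau$. For $|\xi|\le\pi R$ and $\varepsilon\to0$,*

$$
U=\delta\left[\frac a{\sqrt I}\,\psi\Big(\frac{R-r}{R^{1/3}}\Big)\operatorname{sech}^p(\delta\xi)\,e^{i(\kappa_0\xi+\tau)}\mathbf e+c.c.\right]+o(\delta),
$$

$$
c=s\left[1+\tfrac13b_1(qR)^{-2/3}\right]+o(\delta),\qquad
\Omega+c\kappa_0=\omega+s(k_0-q)+\nu_*\delta^2+o(\delta^2).
$$

*The error in $U$ is uniform, and its $L^2$ norm is $o(1)$ times that of the leading term.*

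Every sufficiently large disk therefore carries a wall-attached MP throughout the range $R^{-2}\ll|\mu|\ll R^{-2/3}$, on the side of onset selected by $\lambda$. The spot has depth $O(R^{1/3})$ and subtends an angle $O((\delta R)^{-1})$.

The proof, also in Appendix A, uses the following facts about the modes. Regard $k=(-\nabla^2)^{1/2}$ and $\kappa=-iR^{-1}\partial_\varphi$ as commuting self-adjoint operators. Then $|\kappa|\le k$, and for $f\in H^1$,

$$
\|(k^2-\kappa^2)^{1/2}f\|_{L^2}^2=\int\left[|\partial_rf|^2+(r^{-2}-R^{-2})|\partial_\varphi f|^2\right]d\mathbf x .\tag{3.3}
$$

Let $\vartheta=1+O(h^{-2})$ be the derivative of $m+b_1m^{1/3}+\tilde b_1m^{-1/3}$ at $m_0$. Define the detuning

$$
\Delta=k-k_0-\vartheta(\kappa-\kappa_0).
$$

The *window* consists of the modes with $|k-q|\le\rho$ and $|\kappa-q|\le\rho$.

**Lemma 3.2.** *For small $\rho$ and large $R$, with $C$ independent of both:*

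1. *Wall modes in the window satisfy $k-\kappa\le Ch^{-2}$ and $|\Delta|\le C[h^{-2}(\kappa-\kappa_0)^2+R^{-2}]$.*
2. *Bulk modes in the window satisfy $k-\kappa\ge C^{-1}h^{-2}$ and $\Delta\ge C^{-1}(k-\kappa)$.*
3. *Let $\|f\|_*^2=(Rh)^{-1}\int_0^R|f|^2r\,dr$, and let $\psi_m$ be the positive multiple of $J_m(j'_{m,1}r/R)$ with $\|\psi_m\|_*=1$. Then $\sup|\psi_m-\Psi|+\|\psi_m-\Psi\|_*\to0$ as $R\to\infty$ and $m/R\to q$.*

*Proof.* Part 1 follows from (3.1) and Taylor's formula at $m_0$. For part 2, $j'_{m,n}\ge j'_{m,2}$ gives

$$
k-\kappa\ge(b_2q^{1/3}-C\rho-o(1))h^{-2},
$$

whereas

$$
k-\kappa-\Delta=k_0-\kappa_0+(\vartheta-1)(\kappa-\kappa_0)\le(b_1q^{1/3}+C\rho+o(1))h^{-2}.
$$

The claim follows from $b_1<b_2$.

For part 3, the functions $f_m(y)=\psi_m(R-hy)/\psi_m(R)$ decrease from 1 to 0 on $[0,h^2]$. By (3.1) and (3.2) they converge to $\psi/\psi(0)$ locally uniformly, and hence uniformly by monotonicity. Since $m^2(r^{-2}-R^{-2})\ge2\kappa^2y/h^2$, equation (3.3) and part 1 give

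$$
\int yf_m^2\,(1-y/h^2)\,dy\le C\int f_m^2\,(1-y/h^2)\,dy .
$$

At least half of the right-hand integral therefore comes from $y\le2C$. So that integral is bounded and its tails are uniformly small. Convergence in $\|\cdot\|_*$, and convergence of the normalizing constants, follow. ∎

## 4. Discussion and conclusions

For (1.1) we take $\mu=k_1-k_{1c}$ and measure $U$ from the homogeneous state. Appendix C gives the following rounded values for the two diffusivities used in [1].

| $D_w$ | $k_{1c}$ | $q$ | $\omega$ | $s$ | $\operatorname{Re}\alpha$ | $\beta$ | $\gamma$ | $\Gamma$ | $\Theta$ | $\lambda$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 100 | −7.58 | 0.28 | 0.45 | −0.074 | 0.19 | $4.48-0.72i$ | $1.09-6.13i$ | −0.09 | −0.98 | 6.8 |
| 50 | −7.15 | 0.33 | 0.45 | −0.114 | 0.18 | $4.29-0.89i$ | $1.16-5.07i$ | −0.15 | −0.89 | 3.5 |

These values satisfy the hypotheses of all three theorems with a wide margin. Three conclusions follow for the Purwins model.

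- States with the symmetry of JOs arise from the primary instability, both on the line and at the wall of a large disk. They do not require the secondary Hopf bifurcations of traveling pulses found in [1, 4].
- These states exist for $k_1>k_{1c}$, although $\operatorname{Re}\gamma>0$. Such a reversal of the branching direction is known within the Ginzburg-Landau equation [20]. Since $s<0$, the crests and the envelope move in opposite directions, as for the inwardly moving packet waves of [21].
- On the line, small subcritical LSWs have a mass that is bounded below uniformly up to onset.

Our results are confined to small amplitude, where an MP contains many wavelengths. We do not prove the snaking computed in [1], or that the MP families continue to the large-amplitude JOs. Nor do we claim stability; in (1.1) the MPs lie on the side of onset where the background is unstable.

## Appendix A. Derivation and solution of the amplitude equation

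We prove Theorems 2.2 and 3.1 together. On the line, put $\kappa=-i\partial_\xi$, $k=|\kappa|$, $h=\vartheta=I=1$, $k_0=\kappa_0=q$ and $\varepsilon=\delta$. There every mode in the window counts as a wall mode, with $k=\kappa$ and $\Delta=0$. On the disk, $\xi/R$ serves as the polar angle. The width $\rho$ is small and fixed, $\chi$ is the orthogonal projection onto the window, and $o(1)$ refers to $\varepsilon\to0$.

Introduce the unknown $\nu=(\nu_1,\nu_2)$, in a small fixed ball of $\mathbb R^2$, by

$$
c=s\vartheta+\delta\nu_2,\qquad \Omega+c\kappa_0=\omega+s(k_0-q)+\delta^2(\nu_*+\nu_1).\tag{A.1}
$$

For real $V=\sum_\ell V_\ell e^{i\ell\tau}$, system (2.1) becomes

$$
\Lambda V=\mathcal N(V),\qquad \Lambda=i(\ell\Omega+c\kappa)-M_\mu(k).\tag{A.2}
$$

We use the scaled norm $\|f\|=(\delta/h)^{1/2}\|f\|_{L^2}$, together with

$$
\|V\|=\sum_\ell\|V_\ell\|,\qquad \|V\|_\infty=\sum_\ell\|V_\ell\|_\infty,\qquad \|V\|_{\mathcal Y}=\sum_\ell\|(1+|\ell|+k^2)V_\ell\| .
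$$

The norm $\|\cdot\|_\infty$ is submultiplicative, and $\|VW\|\le\|V\|_\infty\|W\|$. Sobolev embedding gives

$$
\|\delta W\|_\infty\le C(\delta h)^{1/2}\|W\|_{\mathcal Y}.\tag{A.3}
$$

The constant is uniform for $R\ge1$: these disks satisfy a uniform cone condition, and on a convex domain the Neumann Laplacian controls the Hessian in $L^2$ with constant one.

Call a family of maps *tame* if the maps and their first two real derivatives are bounded on bounded sets, uniformly for small $\varepsilon$. By Taylor's formula, a tame family that is $o(1)$ on a ball has derivative $o(1)$ on every smaller concentric ball. Tameness is preserved under composition and under passage to fixed points of uniform contractions.

### A.1. Noncritical modes

As $\varepsilon\to0$, $(\Omega,c,\mu)\to(\omega-sq,s,0)$. By (H1), the limiting symbol $\Lambda$ is singular only if $k=q$ and $\ell(\omega-sq)+s\kappa=\pm\omega$. For the upper sign this reads

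$$
\ell-1=\Gamma\,\frac{q-\kappa}{2q}.
$$

The fraction is 0 or 1 on the line and lies in $[0,1]$ on the disk. The respective hypotheses on $\Gamma$ leave only $(\ell,\kappa)=(1,q)$. The lower sign leaves only $(-1,-q)$.

Continue the eigenvectors smoothly to $\mathbf e(k),\mathbf e^*(k)$ with $\mathbf e^*(k)\mathbf e(k)=1$, suppressing $\mu$. Let $P$ act as $\chi\,\mathbf e(k)\mathbf e^*(k)$ for $\ell=1$, as the conjugate operator for $\ell=-1$, and as zero otherwise. Then $P$ commutes with $\Lambda$, and

$$
\|\Lambda^{-1}(1-P)f\|_{\mathcal Y}\le C\|f\|.\tag{A.4}
$$

For bounded $|\ell|+k^2$ this follows by compactness. For large $|\ell|+k^2$, the diagonal matrix $i\ell\Omega+k^2D$ dominates the remaining terms, which are $O(1+k)$. Since $\Lambda$ is affine in $\nu$, the inverse in (A.4) is tame in $\nu$.

### A.2. Critical modes

On the window, define $K=(\kappa-\kappa_0)/\delta$ and

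$$
d=\delta^{-2}\left[i(\Omega+c\kappa)-\sigma(k,\mu)\right],\qquad d_0=\beta(K^2+p^2)+i\nu_1+i\nu_2K .
$$

Introduce the weight and norm

$$
\zeta=\begin{cases}1+K^2&\text{on wall modes},\\ 1+K^2+\delta^{-2}(k-\kappa)&\text{on bulk modes},\end{cases}
\qquad \|Z\|_{\mathcal X}=\|\zeta^{3/4}Z\|\quad(Z=\chi Z).
$$

**Lemma A.1.** *Uniformly in $\nu$:*

1. *$|d|\ge C^{-1}\zeta$ on the window.*
2. *$\zeta^{3/4}|d^{-1}-d_0^{-1}|=o(1)$ on wall modes, and $\zeta^{3/4}|d^{-1}|=o(1)$ on bulk modes.*
3. *$\|Z\|_\infty\le C\|Z\|_{\mathcal X}$.*

*Proof.* Equations (2.2), (2.4) and (A.1) give

$$
d=\beta p^2+i\nu_1+i\nu_2K+\delta^{-2}\left[-is\Delta+\beta(k-q)^2+O(|k-q|^3)\right]+O(|k-q|+\delta^2).\tag{A.5}
$$

*Wall modes.* Lemma 3.2(1) and $R^{-1}=o(\delta)$ give

$$
k-q=\delta K+o(\delta)(1+|K|),\qquad \Delta=o(\delta^2)\zeta .
$$

Hence $|d-d_0|\le(o(1)+C\delta|K|)\zeta$, where $\delta|K|\le2\rho$. Since $p^2\notin(-\infty,0]$, we have $|d_0|\ge C^{-1}(1+K^2)$ for small $\nu$. This proves part 1 for small $\rho$. It also gives

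$$
\zeta^{3/4}|d^{-1}-d_0^{-1}|\le o(1)+C\delta|K|^{1/2}=o(1).
$$

*Bulk modes.* Put $\Sigma=k-\kappa+(k-q)^2$. Lemma 3.2(2) and $\delta h=o(1)$ give $\delta^2=o(\Sigma)$. They also give

$$
\delta|K|\le k-\kappa+|k-q|+Ch^{-2}\le C\Sigma^{1/2},
$$

so $\delta^2\zeta\le C\Sigma$. Because $s\ne0$ and $\operatorname{Re}\beta>0$, the numbers $is$ and $\beta$ are linearly independent over $\mathbb R$. Therefore

$$
|-is\Delta+\beta(k-q)^2|\ge C^{-1}\Sigma .
$$

The other terms of $\delta^2d$ are at most $(C\rho+o(1))\Sigma$, which proves part 1. Part 2 follows from $\zeta\ge C^{-1}(\delta h)^{-2}$.

*Part 3.* On the line, this is the Cauchy-Schwarz inequality in Fourier space. On the disk, let $Z_m$ be the $m$th azimuthal component of $Z$, and put $K_m=(m-m_0)/(\delta R)$. On the window $m\ge C^{-1}R$, $k\le C$ and $k^2-\kappa^2\le Ch^{-2}\zeta$. Using (3.3), we obtain

$$
\|Z_m/r\|_{L^2}\le m^{-1}\|kZ_m\|_{L^2}\le CR^{-1}\|Z_m\|_{L^2},\qquad
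\|\partial_rZ_m\|_{L^2}\le Ch^{-1}\|\zeta^{1/2}Z_m\|_{L^2}.
$$

Since $Z_m$ vanishes at $r=0$,

$$
\|Z_m\|_\infty^2\le\pi^{-1}\|Z_m/r\|_{L^2}\|\partial_rZ_m\|_{L^2}\le\frac{C\|Z_m\|_{\mathcal X}^2}{\delta R\,(1+K_m^2)} .\tag{A.6}
$$

Take square roots and sum, using Cauchy-Schwarz and $\sum_m(1+K_m^2)^{-1}\le C\delta R$. ∎

The first inequality in (A.6), with (3.3) and Lemma 3.2(1), also gives $\sup\psi_m\le C$ throughout the window. Since $\partial_\nu d=(i,iK)$, part 1 shows that $d^{-1}$ is tame in $\nu$ as an operator from $\|\cdot\|$ to $\mathcal X$.

### A.3. The cubic term

Write

$$
V=\delta V_c+\delta^2W,\qquad V_c=\mathbf e(k)Ze^{i\tau}+c.c.,\qquad PW=0,
$$

with $Z$ and $W$ in bounded sets of $\mathcal X$ and $\mathcal Y$. By Lemma A.1(3), $\|V_c\|+\|V_c\|_\infty\le C$. The power series of $\mathcal N$ and (A.3) give

$$
\delta^{-2}\mathcal N(V)=F_2(V_c,V_c)+\delta H,\qquad
H=2F_2(V_c,W)+F_3(V_c,V_c,V_c)+O((\delta h)^{1/2})
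$$

in the norm $\|\cdot\|$, with $H$ tame. The remainder consists of $F_2(\delta W,W)$ and terms of norm $O(\delta)$.

The term $F_2(V_c,V_c)$ contains only the harmonics $\ell=0,\pm2$, so $P$ annihilates it. Thus (A.2) is equivalent to

$$
W=\Lambda^{-1}(1-P)\left[F_2(V_c,V_c)+\delta H\right],\qquad Z=d^{-1}G,\quad G:=\chi\,\mathbf e^*(k)H_1,\tag{A.7}
$$

where $H_1$ is the first temporal harmonic of $H$. By (A.4), the first equation is a contraction on a sufficiently large ball of $\mathcal Y$. Its solution is tame in $(Z,\nu)$ and equals $\Lambda^{-1}F_2(V_c,V_c)+O(\delta)$.

We next replace the multipliers by constants. The definition of $\zeta$ implies

$$
\|(\kappa-q)Z\|+\|(k^2-\kappa^2)^{1/2}Z\|=o(1).
$$

Let $f=Z^j\bar Z^l$ with $j\ge l$ and $1\le j+l\le3$, and put $q_f=(j-l)q$. The Leibniz rule, (3.3) and $\|Z\|_\infty\le C$ give

$$
\|f\|\le C,\qquad \|(\kappa-q_f)f\|+\|(k^2-\kappa^2)^{1/2}f\|=o(1).
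$$

By Chebyshev's inequality, the part of $f$ outside any fixed neighborhood of $(\kappa,k)=(q_f,q_f)$ has norm $o(1)$. A bounded multiplier that is continuous at this point, jointly with the parameters, therefore acts on $f$ as its limiting value, up to $o(1)$.

Applying this to $Z$, and then to $|Z|^2$ and $Z^2$, we find in the norm $\|\cdot\|$

$$
V_c=\mathbf eZe^{i\tau}+c.c.+o(1),\qquad W=\mathbf e_0|Z|^2+(\mathbf e_2Z^2e^{2i\tau}+c.c.)+o(1).
$$

These expansions may be inserted into $H$, since $V_c$ and both leading terms are bounded in $\|\cdot\|_\infty$. A last application, to $|Z|^2Z$, together with (2.3) yields

$$
G=\gamma|Z|^2Z+o(1).\tag{A.8}
$$

### A.4. Reduction to the wall modes

On the line, let $\mathbb T=\mathbb R$ and $\mathcal EA=\chi[e^{iq\xi}A(\delta\xi)]$. On the disk, let $\mathbb T=\mathbb R/(2\pi\delta R\,\mathbb Z)$ and

$$
\mathcal E\Big(\sum_mA_me^{iK_mX}\Big)=\sum_{m\ \text{in the window}}A_m\psi_m(r)e^{im\xi/R}.
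$$

In both cases $\mathcal E$ is a partial isometry from $L^2(\mathbb T)$ to $\|\cdot\|$, and $\mathcal E\mathcal E^*$ projects onto the wall modes in the window. Also $\|\mathcal EA\|_{\mathcal X}\le\|A\|_{H^{3/2}}$.

With $Z=\mathcal EA+Z_b$, it suffices to solve

$$
Z_b=(1-\mathcal E\mathcal E^*)d^{-1}G,\qquad A=\mathcal E^*d^{-1}G .
$$

By Lemma A.1(2), the right side of the first equation is tame and $o(1)$ in $\mathcal X$. It is therefore a contraction on the unit ball, with a tame solution $Z_b(A,\nu)=o(1)$.

For $A$ bounded in $H^{3/2}(\mathbb T)$, we claim that

$$
\mathcal E^*(|\mathcal EA|^2\mathcal EA)=I|A|^2A+o(1)\quad\text{in }L^2(\mathbb T).\tag{A.9}
$$

Both $A$ and $|A|^2A$ are bounded in $H^1$. Their parts with $|K|>\delta^{-1/2}$ are thus $o(1)$ in $L^2$, and the Fourier transforms of these parts are $o(1)$ in $L^1$ or $\ell^1$. This proves (A.9) on the line.

On the disk, apply Lemma 3.2(3) to the modes with $|K|\le\delta^{-1/2}$, and the bounds on $\psi_m$ to the rest. This gives

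$$
\mathcal EA=\Psi(r)e^{i\kappa_0\xi}A(\delta\xi)+o(1)\quad\text{in }\|\cdot\|\text{ and in }\|\cdot\|_\infty .\tag{A.10}
$$

Hence $|\mathcal EA|^2\mathcal EA=\Psi^3e^{i\kappa_0\xi}|A|^2A+o(1)$. Acting on the leading term, $\mathcal E^*$ multiplies the $m$th Fourier coefficient of $|A|^2A$ by $\langle\Psi^3,\psi_m\rangle_*$ in the window, and by zero outside it. These factors are bounded, and they equal $I+o(1)$ for $|K_m|\le\delta^{-1/2}$. This proves (A.9).

By (A.8), (A.9) and Lemma A.1(2), the remaining equation is

$$
A-\gamma I\,d_0^{-1}(|A|^2A)=E(A,\nu),\tag{A.11}
$$

where now $K=-i\partial_X$. The error $E$ is tame and $o(1)$ in $H^{3/2}(\mathbb T)$, so its derivative is also $o(1)$.

### A.5. Solution of the reduced equation

Let $A_*=aI^{-1/2}Y$, periodized by summing translates when $\mathbb T$ is a circle. By (2.4) and the decay of $Y$, the left side of (A.11) is $o(1)$ at $(A,\nu)=(A_*,0)$. Append the phase conditions

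$$
\operatorname{Re}\langle A-A_*,iA_*\rangle=\operatorname{Re}\langle A-A_*,A_*'\rangle=0 .
$$

Up to $o(1)$, the derivative of the augmented system at $(A_*,0)$ sends $(B,\dot\nu)$ to

$$
\Big(B-d_0^{-1}\big[\gamma I(2|A_*|^2B+A_*^2\bar B)-i\dot\nu_1A_*-\dot\nu_2A_*'\big],\ \operatorname{Re}\langle B,iA_*\rangle,\ \operatorname{Re}\langle B,A_*'\rangle\Big).\tag{A.12}
$$

This is a compact perturbation of the identity on $H^{3/2}(\mathbb T)\times\mathbb R^2$.

*On the line*, an element of the kernel satisfies $\beta\mathcal LB=i\dot\nu_1A_*+\dot\nu_2A_*'$. Proposition 2.1 gives

$$
\dot\nu_1\operatorname{Re}(\beta p^2)=0,\qquad \dot\nu_2\operatorname{Re}\beta=0 .
$$

Thus $\dot\nu=0$ by (H1) and (H2). Then $B\in\ker\mathcal L$, and the phase conditions force $B=0$. So (A.12) is invertible.

*On circles*, (A.12) is uniformly bounded below once $\delta R$ is large, and hence uniformly invertible. If not, there would be unit vectors $(B_j,\dot\nu_j)$, on circles of diverging length, whose images tend to zero. Along a subsequence, $\dot\nu_j$ converges and $B_j$ converges locally uniformly to a function in $H^1(\mathbb R)$. The limit lies in the kernel of (A.12) on the line, so it vanishes. Since $A_*$ is uniformly exponentially localized, the square bracket in (A.12) then tends to zero in $L^2$. It follows that $B_j\to0$ in $H^{3/2}$, a contradiction.

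Newton's map, with the derivative frozen at (A.12), is therefore a contraction on a small fixed ball about $(A_*,0)$. Its fixed point satisfies $A=A_*+o(1)$ and $\nu=o(1)$. It yields a solution $V\in\mathcal Y$ of (A.2), which is classical by parabolic regularity.

The formulas for $c$ and $\Omega$ follow from (A.1) and, on the disk, from

$$
\vartheta=1+\tfrac13b_1(qR)^{-2/3}+O(R^{-4/3}).
$$

Next, $Z=d^{-1}G$ gives $\|\zeta Z\|\le C$, while $\zeta^{-1/4}|\mathbf e(k)-\mathbf e|=o(1)$ on the window. Hence $\|(\mathbf e(k)-\mathbf e)Z\|_{\mathcal X}=o(1)$. Combining this with (A.3), (A.10) and $Z_b=o(1)$ gives the stated profiles, with error $o(\delta)$ in both $\|\cdot\|_\infty$ and $\|\cdot\|$.

It remains to prove exponential decay on the line. Fix $\delta$. By (A.4) and Lemma A.1(1), $\Lambda$ has a bounded inverse into $\mathcal Y$. The bounded weights

$$
g_j=\frac{\cosh\eta\xi}{1+j^{-1}\cosh\eta\xi}
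$$

satisfy $|g_j'|+|g_j''|\le C\eta g_j$. For small $\eta>0$ the commutator $[\Lambda,g_j]$ can be absorbed, giving $\|g_jV\|_{\mathcal Y}\le C_\delta\|g_j\mathcal N(V)\|$. Since $\sum_\ell\sup_{|\xi|>L}|V_\ell|\to0$ as $L\to\infty$, the contribution of $|\xi|>L$ to the right side can also be absorbed. Thus $\|g_jV\|_{\mathcal Y}$ is bounded independently of $j$, and letting $j\to\infty$ completes the proof. ∎

## Appendix B. Derivation of the mass inequality

We prove Theorem 2.3. We may assume $\mathcal M=\mathcal M_c(U)<\infty$ and $c\ne\pm s$.

Let $\chi(\kappa)$ now be a smooth even cutoff, equal to one near $\pm q$ and supported in $||\kappa|-q|\le\rho$, with $\rho\le q/4$ small. Let $\Pi$ be the eigenprojection of $M_\mu(|\kappa|)$ for $\sigma$, and let $Q$ be the Fourier multiplier $\chi(\Pi+\bar\Pi)$. Denote by $\mathcal K_c$ and $\mathcal K_h$ the kernels of $Qe^{tM_\mu}$ and $(1-Q)e^{tM_\mu}$ for $t>0$.

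For $\mu<0$ the linear semigroup decays exponentially in $L^2$, while $U(t)$ is bounded in $L^2$. Duhamel's formula, started at $t=-\infty$, therefore gives the space-time convolutions

$$
U_c:=QU=\mathcal K_c*\mathcal N(U),\qquad U_h:=U-U_c=\mathcal K_h*\mathcal N(U).
$$

*Kernel bounds.* All constants below are uniform in small $\mu<0$. By (H1), the symbol of $\mathcal K_h$ and its first two $\kappa$-derivatives are $O(e^{-\epsilon t(1+\kappa^2)})$ for some $\epsilon>0$. Two integrations by parts give

$$
|\mathcal K_h|\le Ct^{-1/2}e^{-\epsilon t}(1+x^2)^{-1}.
$$

Near $\kappa=q$, write $\sigma=i\omega+is(\kappa-q)+\tilde\sigma$. Then

$$
\operatorname{Re}\tilde\sigma\le-2\epsilon[(\kappa-q)^2+|\mu|],\qquad |\partial_\kappa\tilde\sigma|\le C(|\kappa-q|+|\mu|),\qquad |\partial_\kappa^2\tilde\sigma|\le C .
$$

It follows that $|\partial_\kappa^j(\chi\Pi e^{t\tilde\sigma})|\le C(1+t)^{j/2}e^{-\epsilon t(\kappa-q)^2}$ for $j\le2$. The other three parts of $\mathcal K_c$ are obtained by reflection and conjugation, so

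$$
|\mathcal K_c|\le C\sum_\pm\frac{(1+t)^{1/2}}{1+t+(x\pm st)^2}.
$$

*Passage to the moving frame.* Put

$$
f^\sharp(\xi)=\sup_t|f(\xi-ct,t)|,\qquad \mathcal K^\flat(\xi)=\int_0^\infty|\mathcal K(\xi-ct,t)|\,dt .
$$

Then $(\mathcal K*f)^\sharp\le\mathcal K^\flat*f^\sharp$, and $\|\mathcal K_h^\flat\|_{L^1}\le C$ independently of $c$. With $b=\pm s-c$, $y^2=1+t$ and $y_0=1-\xi/b$,

$$
\int_0^\infty\frac{(1+t)^{1/2}\,dt}{1+t+(\xi+bt)^2}=\int_1^\infty\frac{2\,dy}{1+b^2(y-y_0/y)^2}\le\frac{2\pi}{|b|}.
$$

Indeed, $y-y_0/y$ has derivative at least one if $y_0\ge0$, and exceeds $y$ if $y_0<0$. Hence $\|\mathcal K_c^\flat\|_{L^\infty}\le C/\min|c\pm s|$.

*Nonlinear estimate.* Let $u_0=\sup|U|>0$. Young's inequality gives

$$
\sup|U_h|\le Cu_0^2,\qquad \|U_h^\sharp\|_{L^2}\le Cu_0\mathcal M^{1/2}.
$$

Let $F_{2,\mu}$ be the quadratic part of $\mathcal N$ at the given $\mu$. The spatial spectrum of $F_{2,\mu}(U_c,U_c)$ lies within $q/2$ of $\{0,\pm2q\}$, so $\mathcal K_c$ annihilates it. The remainder $f=\mathcal N(U)-F_{2,\mu}(U_c,U_c)$ satisfies

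$$
|f|\le C(|U|^3+|U||U_h|+|U_h|^2),\qquad\text{so}\qquad \|f^\sharp\|_{L^1}\le Cu_0\mathcal M .
$$

Therefore

$$
u_0\le\sup|U_h|+\sup|U_c|\le Cu_0^2+\frac{Cu_0\mathcal M}{\min|c\pm s|}.
$$

Taking $C\epsilon_0\le\frac12$ and dividing by $u_0$ proves the theorem. ∎

## Appendix C. Coefficients of the Purwins model from the dispersion relation

The homogeneous state of (1.1) is $u=v=w=u_*$, where $u_*^3+10u_*=k_1$. Eliminating the two linear equations gives the dispersion relation $\mathcal D(\sigma,k^2)=0$, with

$$
\mathcal D(\sigma,z)=\sigma+2z-2+3u_*^2+\frac{10}{1+25z+50\sigma}+\frac2{1+D_wz+\sigma/2}.
$$

Put $g=2-3u_*^2-2z$, $d_v=(1+25z)/50$ and $d_w=2+2D_wz$. The characteristic polynomial $\sigma^3+a_1\sigma^2+a_2\sigma+a_3$ has

$$
a_1=d_v+d_w-g,\qquad a_3=d_w(\tfrac15-gd_v)+4d_v,
$$

$$
a_1a_2-a_3=(d_v+d_w)(d_v-g)(d_w-g)+\tfrac15(d_v-g)+4(d_w-g).
$$

As in [1], onset corresponds to a double zero $z=q^2$ of the last expression, and $\omega^2=a_3/a_1$ there. This gives $2-3u_*^2\simeq0.441$ for $D_w=100$ and $2-3u_*^2\simeq0.600$ for $D_w=50$.

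In both cases $a_1,a_3>0$ for all $z\ge0$. The cubic $a_1a_2-a_3$ has a positive leading coefficient and is positive at $z=0$, so its third zero is negative. The Routh-Hurwitz criterion then yields the spectral condition in (H1).

Implicit differentiation of $\mathcal D=0$ gives $is=2q\sigma_z$ and $\beta=-\sigma_z-2q^2\sigma_{zz}$. With the first component of $\mathbf e$ equal to one, and $\mathcal D_\sigma$ evaluated at $(i\omega,q^2)$,

$$
\alpha=-\frac{6u_*}{\mathcal D(0,0)\,\mathcal D_\sigma},\qquad
\gamma=\frac1{\mathcal D_\sigma}\left[-3+\frac{36u_*^2}{\mathcal D(0,0)}+\frac{18u_*^2}{\mathcal D(2i\omega,4q^2)}\right].
$$

The table in Section 4 lists rounded evaluations of these formulas and of (2.4), rather than interval enclosures. For $D_w=100$, the values of $s,\alpha,\beta,\gamma$ agree with those in [1, Appendix B]. These numbers enter only the application to (1.1).
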